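# When a thin layer of corners meets two eigenvalues: the Payne–Pólya–Weinberger inequality for polygons with many sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all sufficiently large $N$, the regular $N$-gon is the only maximizer of the ratio of the first two Dirichlet eigenvalues among simple polygons, convex or not, with at most $N$ sides. This settles a conjecture of Antunes and Freitas for polygons with many sides. The proof treats the sides as a thin, nearly periodic layer, and separates a macroscopic part, a boundary layer corrector and the near field of the corners.

## Introduction

This paper studies the ratio $\lambda_2/\lambda_1$ of the first two Dirichlet eigenvalues of a polygon with a large number $N$ of sides. When the ratio is nearly maximal, the sides form a layer of thickness about $1/N$ around a disc. This layer carries oscillations that die out exponentially towards the interior, and it contains the corner singularities. We describe both effects accurately enough to identify the optimal polygon exactly.

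Payne, Pólya and Weinberger [14] conjectured that the disc maximizes $\lambda_2/\lambda_1$, and Ashbaugh and Benguria [3] proved it. Antunes and Freitas [1] conjectured that the regular polygon is the maximizer among $N$-gons; see also [10]. This is known for triangles [15, 2]. To our knowledge it has been open for every $N\ge4$.

Several related conjectures were settled recently. Cheng, Gui, Hu and Li [6] proved the polygonal Faber–Krahn inequality for convex polygons with many sides, and Wang [16] and Li [11] proved it in general. Torsion is treated in [5, 16], and the first Neumann and Steklov eigenvalues in [12]. These results do not give the ratio, which presents two new difficulties. First, the terms of order $N^{-3}$ that drive the Faber–Krahn problem cancel, and the comparison takes place at order $N^{-5}$. Second, there is no area constraint, so a nearly optimal polygon may carry large appendages behind narrow necks.

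Our view of the sides as a thin layer, and our terminology, come from the work of Delourme, Schmidt and Semin [8] on a thin periodic layer ending at corners. They split the solution into a macroscopic part, periodic correctors and corner near fields, and match these in overlapping zones. We use a loosely analogous splitting for a layer whose periodicity is unknown and has to be proved. The fast periodic variable is replaced by a Blaschke product adapted to the polygon, for which the cell identities hold exactly.

Other ideas are borrowed as well. The closest earlier work is [6], where a polygon is encoded by its exterior angles and nonlinear terms are compared with the defect in a Fourier inequality. Expansions for regular polygons through the Schwarz–Christoffel map appear in [13, 4]. Proposition 2.1(i) is a classical computation in model spaces [9], and the trial functions of Section 4.2 are modelled on those of [3].

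## 1 Description of the problem and main results

### 1.1 Description of the problem

Let $a=j_{0,1}\approx2.405$ and $b=j_{1,1}\approx3.832$, so that the unit disc $D$ has eigenvalues $\lambda_1=a^2$ and $\lambda_2=\lambda_3=b^2$. We write $\varrho(P)=\lambda_2(P)/\lambda_1(P)$ and denote by $P_N$ the regular $N$-gon.

**Theorem 1.1.** *There is $N_0$ such that, for $N\ge N_0$, every simple polygon $P$ with at most $N$ sides satisfies*
$$\varrho(P)\le\varrho(P_N),$$
*with equality only if $P$ is a regular $N$-gon. Moreover,*
$$\varrho(P_N)=\frac{b^2}{a^2}\Big(1-\frac{2\zeta(5)(b^2-a^2)}{N^5}+O(N^{-6})\Big).$$

**Remark 1.2.** The proof uses compactness and gives no value for $N_0$. The conjecture remains open for $4\le N<N_0$.

We call $P$ a *competitor* if it has at most $N$ sides and $\varrho(P)\ge\varrho(P_N)$. It suffices to show that every sequence of competitors with $N\to\infty$ has a subsequence of regular $N$-gons. We therefore pass to subsequences freely. The constants in $\lesssim$ and $O(\cdot)$ are independent of $N$ and $P$.

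### 1.2 Ansatz: macroscopic part, boundary layer and corners

Up to a similarity, $P=f(D)$ with
$$f'(z)=\prod_{j=1}^N(1-\bar z_jz)^{-\beta_j},\qquad z_j=e^{it_j},\qquad \sum_j\beta_j=2,\qquad \sum_j\Big(t_j-\frac{2\pi j}N\Big)=0. \tag{1.1}$$
Here $t_1<\dots<t_N<t_{N+1}=t_1+2\pi$, and the $\pi\beta_j$ are the exterior angles, of either sign. Missing vertices have $\beta_j=0$. The point $f(0)$ is chosen in Lemma 4.1. The eigenvalues of $P$ are those of the Dirichlet problem $-\Delta u=\lambda wu$ in $D$, with $w=|f'|^2$. We set
$$\varphi=f'-1,\qquad g=\log f',\qquad H=zg'=\sum_j\frac{\beta_j\bar z_jz}{1-\bar z_jz}.$$
A star refers to the regular polygon, for which $f_*'=(1-z^N)^{-2/N}$. The distance to it is measured by
$$\xi_j=\frac{N(t_{j+1}-t_j)}{2\pi}-1,\qquad \xi_j'=\frac{N\beta_j}2-1,\qquad \sigma=\frac1N\sum_j(\xi_j^2+\xi_j'^2).$$

For $|z|=r$ we use the variables
$$d=1-r,\qquad \ell=\log(1/r),\qquad \tau=N\ell,\qquad q=r^N=e^{-\tau},\qquad\hat\tau=\min(\tau,1).$$
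If $\chi$ is holomorphic, $\chi_k$ denotes its Taylor coefficients and $\chi^r(\zeta)=\chi(r\zeta)$. On the unit circle, $\langle\cdot\rangle$ is the mean, $\|\cdot\|$ is the associated $L^2$ norm, $\partial=\zeta\partial_\zeta$, and $\Pi$ is the projection onto the frequencies $0\le k\le N/2$.

The *macroscopic part* of $g$ is $\Pi g$. The *boundary layer* is the zone where $\tau$ is of order one, and the *near field* of the corners lies in $\tau\ll1$. The energy on a circle is
$$S(\ell)=\|(f'H)^r\|^2=\sum_kk^2|\varphi_k|^2e^{-2k\ell}.$$

### 1.3 Outlook of the paper

Section 2 constructs the boundary layer corrector. Section 3 expands the eigenvalue ratio about the disc. Section 4 shows that the near field, which may contain appendages, can be discarded in a first estimate. Section 5 matches the zones and proves that the layer of a competitor is almost periodic. Section 6 proves that it is exactly periodic. Technical proofs are collected in two appendices.

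## 2 Analysis of the boundary layer problem

### 2.1 The corrector and the cell identities

Fix $r\in(0,1)$ and define
$$B(\zeta)=\prod_j\frac{\zeta-rz_j}{1-r\bar z_j\zeta},\qquad \Theta=\frac{B+q}{1+qB},\qquad L=\frac{\partial\Theta}{N\Theta}.$$
By (1.1), $B(0)=-q$. Thus $\Theta$ is a Blaschke product of degree $N$, with $\Theta(0)=0$ and $\Theta(rz_j)=q$. For the regular polygon, $\Theta=\zeta^N$. The correctors for $H^r$ and $g^r$, and their errors, are
$$K=\frac{2q\Theta}{1-q\Theta},\qquad G=-\frac2N\log(1-q\Theta),\qquad E=H^r-K,\qquad\gamma=g^r-G.$$
Note that $E(0)=\gamma(0)=0$ and
$$\partial\gamma=E+K(1-L).\tag{2.1}$$
Finally, let
$$A=|e^GK|^2,\qquad Y=(f'H)^r-e^{G-\bar\gamma}K,\qquad Z=\|Y\|^2.$$
Then $A\lesssim q^2\hat\tau^{-2-4/N}$ and
$$E=e^{-g^r}Y+K(e^{-2\operatorname{Re}\gamma}-1).\tag{2.2}$$

**Proposition 2.1.** *The following hold for every polygon.*

*(i) For continuous $\Phi$ on the circle, $\langle\Phi(\Theta)\rangle=\langle\Phi(\Theta)L\rangle=\langle\Phi\rangle$ and $\langle\Phi(\Theta)E\rangle=0$. In particular, $\|H^r\|^2=4q^2/(1-q^2)+\|E\|^2$.*

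*(ii) $S-S_*=Z-\langle A(e^{-2\operatorname{Re}\gamma}-1)\rangle$.*

*(iii) $\langle A\gamma\rangle=\langle(A-S_*)(1-L)\gamma\rangle$.*

*(iv) $\|\Pi\Theta^n\|\le2\|L-1\|$ for $n\ge1$.*

*Proof.* (i) It suffices to take $\Phi=\zeta^n$, $n\in\mathbb Z$. The first two identities follow from $\Theta(0)=0$ and from the definition of $L$. The third is clear for $n\ge0$. For $n\ge1$, Cauchy's formula gives
$$\langle H^r\bar\Theta^n\rangle=\sum_j\beta_j\overline{\Theta(rz_j)^n}=2q^n=\langle K\bar\Theta^n\rangle .$$

(ii) By (i), $\langle A\rangle=S_*$ and $\langle H^r|e^G|^2\bar K\rangle=\langle A\rangle$. Expanding $\|Y\|^2$ gives $Z=S-2S_*+\langle Ae^{-2\operatorname{Re}\gamma}\rangle$.

(iii) The function $A-S_*$ is a function of $\Theta$ with mean zero, so $(A-S_*)L=\partial[\Phi(\Theta)]$ for some $\Phi$. Integration by parts, (2.1) and (i) give $\langle(A-S_*)L\gamma\rangle=0$. Also $\langle\gamma\rangle=0$.

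(iv) We have $\|(\partial-nN)\Theta^n\|=nN\|L-1\|$, and $|k-nN|\ge nN/2$ for $k\le N/2$. ∎

### 2.2 Almost periodic layers

The next two lemmas are proved in Appendix A.

**Lemma 2.2.** *Suppose that $\max_j|\xi_j|\le1/2$. For $\ell\le1$,*
$$\|E\|+\|L-1\|+\|K(L-1)\|\lesssim(\sigma/\hat\tau)^{1/2}.$$
*There is an absolute constant $\tau_0>0$ such that $\|E\|^2\gtrsim\tau\sigma$ for $\tau\le\tau_0$.*

**Lemma 2.3.** *Suppose that $N\sigma\le1/4$, and let $\chi=\varphi-\varphi_*$. Then $|H|\lesssim(Nd)^{-1}+\log N$, and*
$$\sum_{k>N/2}k^{-3}|\chi_k|^2\lesssim N^{-3}\sigma,\qquad |\chi_k|\lesssim k^{1+C/N}\sigma\quad\text{if } N\mid k.$$

## 3 Analysis of the macroscopic problem

### 3.1 General results for weights close to one

For a weight $w\ge0$ on $D$, define the deficit
$$\delta(w)=\log\frac{b^2\,\lambda_1(w)}{a^2\sqrt{\lambda_2(w)\lambda_3(w)}}.$$
Let $\mathcal G$ be the Dirichlet Green operator of $D$. We use the space $\mathfrak X=\{u:u/d\in L^\infty\}$ and the norms
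$$[v]=\int_0^1(1-r)\sup_{|z|=r}|v|\,dr,\qquad \|v\|_-=\|d^2v\|_{L^2(D)}.$$
The eigenfunctions $U_i$ are taken orthonormal for $\int|\nabla u|^2$, with $U_1>0$.

**Lemma 3.1.** *There is $\varepsilon_1>0$ such that the following hold when $\varepsilon=[w-1]\le\varepsilon_1$.*

*(i) The first three eigenpairs are within $O(\varepsilon)$ of eigenpairs of the disc, both in $H_0^1$ and in $\mathfrak X$. The operator $u\mapsto u-\lambda_1\mathcal G(wu)$ has a uniformly bounded inverse on $\{u\in\mathfrak X:\int wuU_1=0\}$.*

*(ii) The functional $\delta$ is analytic for the norm $[\cdot]$, and $\delta'(w)v=\int\psi_wv$, where*
$$\psi_w=\tfrac12(\lambda_2U_2^2+\lambda_3U_3^2)-\lambda_1U_1^2 .$$
*The function $\psi:=\psi_1$ is radial, $\psi=(b^2-a^2)d^2/\pi+O(d^3)$, and $|\psi_w-\psi|\lesssim\varepsilon d^2$.*

*(iii) As bilinear forms for the norm $\|\cdot\|_-$, $\delta''(w)$ is bounded and $\delta''(w)-\delta''(1)=O(\varepsilon)$.*

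### 3.2 The quadratic term

For holomorphic $\varphi$ with $\varphi(0)=0$, write $\delta(|1+\varphi|^2)=Q(\varphi)+R(\varphi)$, where
$$Q(\varphi)=\int\psi|\varphi|^2+\tfrac12\delta''(1)[2\operatorname{Re}\varphi,2\operatorname{Re}\varphi]=\sum_{k\ge1}W_k|\varphi_k|^2.$$
The form $Q$ is diagonal by rotation invariance, and $R(0)=0$, $R'(0)=0$.

**Proposition 3.2.** *We have $W_k>0$ for $k\ge2$, and $W_k=\frac12(b^2-a^2)k^{-3}+O(k^{-4})$. There are $\ell_0\le1$ and a weight $\nu$ on $(0,\ell_0)$, with $0\le\nu\lesssim\ell^4$ and $\nu\gtrsim\ell^4$ on $(0,\ell_0/2)$, such that*
$$0\le\widetilde W_k:=W_k-k^2\int_0^{\ell_0}\nu(\ell)e^{-2k\ell}\,d\ell\lesssim k^{-6}\qquad(k\ge2).$$

Lemma 3.1 and Proposition 3.2 are proved in Appendix B.

### 3.3 The remainder and the regular polygon

Put $|\chi|_s^2=\sum_{k\ge1} k^{-s}|\chi_k|^2$. When $\chi(0)=0$, the norms $|\chi|_3$ and $|\chi|_5$ are comparable to $\|d\chi\|_{L^2(D)}$ and $\|\chi\|_-$.

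**Lemma 3.3.** *If $\varepsilon=[\,|1+\varphi|^2-1]\le\varepsilon_1$ and $\eta=\sup d|\varphi|\le1$, then*
$$|R''(\varphi)[\chi,\tilde\chi]|\lesssim(\varepsilon+\eta^2)|\chi|_3|\tilde\chi|_3+\eta\big(|\chi|_3|\tilde\chi|_5+|\chi|_5|\tilde\chi|_3\big).$$

*Proof.* Let $w=|1+\varphi|^2$ and $v=2\operatorname{Re}\chi+2\operatorname{Re}(\bar\varphi\chi)$, and define $\tilde v$ likewise. Then
$$R''(\varphi)[\chi,\tilde\chi]=2\operatorname{Re}\int(\psi_w-\psi)\bar\chi\tilde\chi+\delta''(w)[v,\tilde v]-\delta''(1)[2\operatorname{Re}\chi,2\operatorname{Re}\tilde\chi].$$
Apply Lemma 3.1, together with $\|\bar\varphi\chi\|_-\lesssim\eta|\chi|_3$. ∎

For the regular polygon, the only nonzero coefficients are
$$\varphi_{*,nN}=\frac2{nN}\prod_{m=1}^{n-1}\Big(1+\frac2{mN}\Big),\qquad n\ge1.$$
Hence $|\varphi_*|_3\lesssim N^{-5/2}$ and $|\varphi_*|_5\lesssim N^{-7/2}$. Since $|\varphi_*|\lesssim N^{-1}q\hat\tau^{-1/4}$, we have $\varepsilon\lesssim N^{-3}$ and $\eta\lesssim N^{-2}$ along the segment $[0,\varphi_*]$. Lemma 3.3 gives $|R(\varphi_*)|\lesssim N^{-8}$, so that
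$$\delta_*:=\delta(|f_*'|^2)=\int\psi|\varphi_*|^2+O(N^{-7})=\frac{2\zeta(5)(b^2-a^2)}{N^5}+O(N^{-6}).\tag{3.1}$$
By symmetry $\lambda_2(P_N)=\lambda_3(P_N)$. Thus $\varrho(P_N)=(b^2/a^2)e^{-\delta_*}$, which proves the expansion in Theorem 1.1.

**Lemma 3.4.** *For $|c|\le1$, the quantity $R'(\varphi_*)[cz^k]$ vanishes unless $k=nN$, and it is then $O(N^{-13/2}n^{-9/4+1/N})$.*

*Proof.* The first claim follows from invariance under the rotation by $2\pi/N$. Let $k=nN$. Integrating Lemma 3.3 along $[0,\varphi_*]$ gives the bound $CN^{-11/2}k^{-3/2}=CN^{-7}n^{-3/2}$. On the other hand,
$$R'(\varphi_*)[\chi]=2\operatorname{Re}\int(\psi_{w_*}-\psi)\overline{f_*'}\chi-\delta''(1)[2\operatorname{Re}\varphi_*,2\operatorname{Re}\chi].$$
Here $|\psi_{w_*}-\psi|\,|f_*'|\lesssim N^{-3}d^{2-2/N}$, and for $\chi=cz^k$ the last term is $O(k^{-5}\varphi_{*,k})$. This gives the bound $CN^{-6}n^{-3+2/N}$. Take the geometric mean of the two bounds. ∎

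## 4 Analysis of the near field

From now on we consider a sequence of competitors. Their weights need not be close to one near $\partial D$.

### 4.1 Convergence to the disc

We use the following results of [3] and [7]. Let $\Omega$ be a bounded domain with $\lambda_1=a^2$. Let $u$ and $u_D$ be the positive $L^2$-normalized ground states of $\Omega$ and $D$, extended by zero. Put $\Gamma(r)=J_1(br)/J_0(ar)$ for $r<1$, $\Gamma(r)=\Gamma(1^-)$ for $r\ge1$, and $M=\Gamma'^2+\Gamma^2/r^2$.

- The function $\Gamma$ is nondecreasing and $M$ is nonincreasing.
- For a suitable origin, $(\lambda_2-\lambda_1)\int\Gamma^2u^2\le\int Mu^2$, with equality for $D$.
- By Chiti's comparison theorem, $\int_{|x|<r}u^2\le\int_{|x|<r}u_D^2$ for every $r$.

**Lemma 4.1.** *The maps (1.1) can be chosen so that $\varphi_1=0$ and $\varphi\to0$ locally uniformly in $D$. Moreover $\lambda_1(w)\to a^2$, and the energy-normalized ground state of $w$ converges locally uniformly to that of the disc.*

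*Proof.* Scale $P$ so that $\lambda_1=a^2$. By (3.1), $\lambda_2\ge b^2-o(1)$. The function $\Psi=(b^2-a^2)\Gamma^2-M$ is bounded and strictly increasing. It satisfies $\int\Psi u_D^2=0$ and $\int\Psi u^2\le o(1)$. Therefore
$$\int_0^\infty\Big(\int_{|x|<r}(u_D^2-u^2)\Big)d\Psi(r)\le o(1),$$
and the inner integral is nonnegative. Along a subsequence, $u$ thus converges in $L^2(\mathbb R^2)$ to a function supported in $\overline D$, of norm one and energy at most $a^2$. The limit is $u_D$. The energies converge, so the convergence holds in $H^1(\mathbb R^2)$.

Along a further subsequence, the convergence is uniform on almost every circle $|x|=r<1$. Such a circle eventually lies in $P$, and so does its interior, since $P$ is simply connected. No fixed disc centred on $\partial D$ lies in infinitely many $P$, because $u_D$ does not solve the Helmholtz equation there. By Carathéodory's kernel theorem, the Riemann maps converge locally uniformly to the identity.

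The function $(1-|z|^2)|f'(z)|$ then has a local maximum at a point tending to $0$. Recentring there gives $f''(0)=0$. We finally rescale by a factor tending to one and rotate to obtain (1.1). The ground states converge locally uniformly by interior regularity. ∎

### 4.2 Removal of the near field

Let $w_h=w\,\mathbf 1_{d>h}$. The next result shows that whatever lies in $\{d\le h\}$ can only lower the ratio.

**Proposition 4.2.** *If $\varepsilon_0$ and $h_0$ are small enough and $N$ is large, then $h\le h_0$ and $[w_h-1]\le\varepsilon_0$ imply $\delta(w_h)\le\delta_*$.*

*Proof.* Let $(\tilde\lambda_i,U_i)$ be the eigenpairs of $w_h$, and let $(\lambda,u)$ be the ground state of $w$. Put
$$\mu_i=\tilde\lambda_i/\tilde\lambda_1,\qquad \widetilde V=\tilde\lambda_1w_h,\qquad V=\lambda w,\qquad s=1-\lambda/\tilde\lambda_1\ge0.$$
Thus $V-\widetilde V=V\mathbf 1_{d\le h}-s\widetilde V$. Normalize $u$ by $\int\widetilde VuU_1=1$, and set
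$$y=u/U_1,\qquad m=\int_{d\le h}Vu^2,\qquad \mathcal E=\int U_1^2|\nabla y|^2.$$
By Lemma 4.1, $m\lesssim h_0^3+o(1)$.

The quotients $U_i/U_1$ are Lipschitz, since $w_h$ is bounded and vanishes near $\partial D$. So $U_iy\in H^1_0$, and integration by parts gives
$$\int|\nabla(U_iy)|^2-\mu_i\int VU_i^2y^2=\int U_i^2|\nabla y|^2-\mu_i\int(V-\widetilde V)U_i^2y^2.\tag{4.1}$$
For $i=1$ the left side vanishes. Since $\int\widetilde Vu^2\ge1$, this yields $\mathcal E+s\le m$. The spectral gap of $w_h$ then gives $\int\widetilde V(u-U_1)^2\lesssim m$.

Testing the equation of $u$ with $U_1$ gives $\int_{d\le h}VuU_1=s$. Given $|\chi|\le d$, subtract a multiple of $U_1$ to obtain $\chi^\perp$ with $\int\widetilde V\chi^\perp U_1=0$. By Lemma 3.1(i), the equation $-\Delta\omega-\widetilde V\omega=\widetilde V\chi^\perp$ has a solution with $|\omega|\lesssim U_1$. Hence
$$\Big|\int\widetilde V\chi(u-U_1)\Big|=\Big|\int(V-\widetilde V)u\omega\Big|\lesssim s.$$
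It follows that $\int\widetilde VU_1^2|y^2-1|\lesssim m$. For $i,j\le3$ we deduce
$$\int\widetilde VU_iU_jy^2=\frac{\delta_{ij}}{\mu_i}+O(m),\qquad\int VU_iU_jy^2=\frac{\delta_{ij}}{\mu_i}+O(m).\tag{4.2}$$

For the disc, $(U_2^2+U_3^2)/(2U_1^2)$ is proportional to $\Gamma^2$ and equals one on $\partial D$. Also $b^2/a^2>5/2$. By Lemma 3.1(i), for small $\varepsilon_0$ and $h_0$,
$$\tfrac12(U_2^2+U_3^2)\le\tfrac54U_1^2\ \text{ in }D,\qquad \tfrac12(\mu_2U_2^2+\mu_3U_3^2)\ge2U_1^2\ \text{ in }\{d\le h_0\}.$$
The average of (4.1) over $i=2,3$ is therefore at most $\frac54\mathcal E-2m+s(1+Cm)\le-m/2$.

With $\varrho=\varrho(P)$, every $\phi\in H_0^1$ satisfies
$$\int|\nabla\phi|^2\ge\varrho\int V\phi^2-(\varrho-1)\frac{(\int V\phi u)^2}{\int Vu^2}.$$
Taking $\phi=U_iy$ and using (4.2), we find
$$\frac12\sum_{i=2,3}\Big(\frac\varrho{\mu_i}-1\Big)\le-\frac m2+Cm^2+Cm\max_{i=2,3}|\varrho-\mu_i|.$$
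Since $|\varrho-\mu_i|\lesssim\varepsilon_0+o(1)$, the right side is nonpositive. Thus $\varrho(P_N)\le\varrho\le\sqrt{\mu_2\mu_3}$, which is the claim. ∎

### 4.3 A priori estimates

**Proposition 4.3.** *(i) For $d\ge N^{-2}$, we have $|\varphi|\lesssim N^{-5/2}d^{-2}$ and $\|\varphi^r\|\lesssim N^{-5/2}d^{-3/2}$.*

*(ii) Let $\ell_N=N^{-1}\log^2N$. There are weights $\nu_N$, comparable to $\ell^4$ on $[N^{-3/2},\ell_N]$, such that for each fixed $\epsilon>0$*
$$\int_{\epsilon N^{-5/4}}^{\ell_N}\nu_N(S-S_*)\,d\ell\le(C\epsilon^4+o(1))N^{-6},$$
*with $C$ independent of $\epsilon$.*

*Proof.* Write $w_h-1=v_1+v_2+v_3$, where
$$v_1=2\operatorname{Re}\varphi\,\mathbf 1_{d>h},\qquad v_2=|\varphi|^2\mathbf 1_{d>h},\qquad v_3=-\mathbf 1_{d\le h}.$$
Let $I_k^j(h)=\int_{d>h}d^j|z|^{2k}$. By rotation invariance, $\frac12\delta''(1)[v_1,v_1]=\sum_kV_k(h)|\varphi_k|^2$. Lemma 3.1(iii) gives
$$|V_k(h)|\lesssim I_k^4(h)\lesssim(k^{-2}+h^2)I_k^2(h),\qquad|V_k(h)-V_k(0)|\lesssim(h/k)^{5/2}.$$
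If $[w_h-1]\le\kappa\le\varepsilon_1$, Taylor's formula and Young's inequality give
$$\delta(w_h)\ge\int_{d>h}\psi|\varphi|^2+\sum_{k\ge2}\big(V_k(h)-C\kappa I_k^4(h)\big)|\varphi_k|^2-\frac C\kappa\int_{d>h}d^4|\varphi|^4-Ch^3-\frac{Ch^5}\kappa.\tag{4.3}$$

(i) Fix $\kappa$ small. For all small $h$, the first two terms of (4.3) dominate $cD_h$, where $D_h=\int_{d>h}d^2|\varphi|^2$. For large $k$ this follows from $\psi\gtrsim d^2$ near $\partial D$. For the finitely many other $k$ it follows from $W_k>0$.

Let $\varepsilon(h)=[w_h-1]+\sup_{d\ge h}d|\varphi|$. If $\varepsilon(h)\le\varepsilon_0$ with $\varepsilon_0$ small, the quartic term can be absorbed. Proposition 4.2 and (3.1) then give
$$D_h\lesssim N^{-5}+h^3.\tag{4.4}$$

We use a continuity argument in $h$. By Lemma 4.1, $\varepsilon(h_0)\le h_0^2+o(1)$. Suppose that $\varepsilon\le\varepsilon_0$ on $[h,h_0]$, where $h\ge N^{-9/4}$. The mean value inequality and (4.4) give
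$$|\varphi|^2\lesssim d^{-4}D_{d/2}\lesssim N^{-5}d^{-4}+d^{-1}\qquad(2h\le d\le2h_0).$$
Koebe's distortion theorem extends this bound to $d\ge h$. Hence $\varepsilon(h)\le Ch_0^{1/2}+o(1)<\varepsilon_0$ if $h_0$ is small.

So (4.4) holds for $h=N^{-9/4}$, a value that we now fix. Then $D_h\lesssim N^{-5}$, and (i) follows by subharmonicity. By Koebe's theorem, the pointwise bound in (i) holds for all $d\ge h$.

(ii) We now have $[w_h-1]\lesssim N^{-1/2}$, so we may take $\kappa=N^{-1/8}$ in (4.3). Let $h_1=N^{-7/4}$. On $\{h<d<h_1\}$ we have $d^2|\varphi|^2\lesssim N^{-1/2}$, so the quartic term there is absorbed by $\psi|\varphi|^2$. On $\{d\ge h_1\}$ we have $d^2|\varphi|^2\lesssim N^{-3/2}$, so it contributes $o(N^{-6})$.

The terms of the sum in (4.3) with $k\ge N^{2/3}$ contribute $O(N^{-4/3}D_h)$. For $k<N^{2/3}$, the total remaining coefficient of $|\varphi_k|^2$ is $W_k+o(k^{-3})$. Therefore
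$$\sum_{k\ge N^{2/3}}|\varphi_k|^2\int_{d>h_1}\psi|z|^{2k}+c\sum_{k<N^{2/3}}k^{-3}|\varphi_k|^2\le\delta_*+o(N^{-6}).\tag{4.5}$$

Define
$$\nu_N(\ell)=8\pi\int_0^\ell(\ell-s)\,e^{-2s}\psi(e^{-s})\,\mathbf 1_{1-e^{-s}>h_1}\,ds,$$
so that $\int_{d>h_1}\psi|z|^{2k}=k^2\int_0^\infty\nu_Ne^{-2k\ell}d\ell$. On a fixed interval $[0,c]$, this weight is nonnegative, and it is comparable to $\ell^4$ for $\ell\ge 3h_1$. Beyond that interval it is $O(\ell)$.

For $k\ge N^{2/3}$, restricting the last integral to $[\epsilon N^{-5/4},\ell_N]$ therefore decreases it. For $k<N^{2/3}$, the restricted expression is $O(k^2\ell_N^5)=o(k^{-3})$. By (4.5),
$$\int_{\epsilon N^{-5/4}}^{\ell_N}\nu_NS\,d\ell\le\delta_*+o(N^{-6}).$$
Finally, $\int_{d<h_1}\psi|\varphi_*|^2\lesssim h_1^3N^{-2}$ and $S_*\lesssim q^2\hat\tau^{-1-4/N}$. With (3.1), these bounds give
$$\delta_*\le\int_{\epsilon N^{-5/4}}^{\ell_N}\nu_NS_*\,d\ell+(C\epsilon^4+o(1))N^{-6}.\qquad∎$$

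## 5 Matching procedure

We now combine Proposition 4.3 with the cell identities in the overlapping zone $\epsilon N^{-1/4}\le\tau\le\log^2N$.

**Proposition 5.1.** *Along a subsequence, $N\sigma\to0$.*

*Proof.* **Step 1: a first bound.** We have $|\varphi|\le1/2$ for $d\ge CN^{-5/4}$. Bieberbach's inequality $|g'|\le6/(1-r^2)$ then gives $|g|\le C_\epsilon$ in the overlapping zone. In that zone,
$$\|e^{-2\operatorname{Re}\gamma}-1\|\le C_\epsilon(\|\varphi^r\|+\|G\|)\le C_\epsilon N^{-1}\hat\tau^{-3/2}.\tag{5.1}$$
Propositions 2.1(ii) and 4.3(ii) give, with integrals over the zone,
$$N\int\tau^4Z\,d\tau\le C\epsilon^4+o(1)+C\int\tau^4q^2\hat\tau^{-2}\,N\|e^{-2\operatorname{Re}\gamma}-1\|\,d\tau.\tag{5.2}$$
By (5.1), the last integrand has an integrable majorant independent of $N$. Along a subsequence, $Z\to0$ for almost every $\tau$. By (2.2), $\|E\|\to0$ for almost every $\tau$.

**Step 2: $N\|\gamma\|\to0$ for such $\tau$.** The probability measures $\pi_N=\sum_k|\Theta_k|^2\delta_{k/N}$ have mean $\langle L\rangle=1$. In $D$ we have $|\Theta|\le|K|/q$. With $\rho=e^{-s/N}$, Proposition 2.1(i) gives, for almost every $s>0$,
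$$\limsup\|\Theta^\rho\|\le q^{-1}\limsup\big(\|H^{r\rho}\|+\|E\|\big)\le C_\tau e^{-s}.$$
Any weak limit of $\pi_N$ is therefore supported in $[1,\infty)$ and has mean at most one. Thus $\pi_N\to\delta_1$.

Equivalently, $\|\Theta(e^{it/N}\cdot)-e^{it}\Theta\|\to0$ for every real $t$. Taking powers shows that the corresponding measure of $\Theta^n$ tends to $\delta_n$.

Let $\Pi_\theta$ be the projection onto $k\le\theta N$, where $0<\theta<1$. Then
$$\gamma=\Pi_\theta g^r+(1-\Pi_\theta)\partial^{-1}E+\sum_{n\ge1}2q^n\Big[(1-\Pi_\theta)\partial^{-1}-\frac1{nN}\Big]\Theta^n .$$
The last two terms are $o(1/N)$ in $L^2$. Proposition 4.3(i), applied at $d=1/(\theta N)$, bounds the first by $C\theta^{3/2}/N$. Let $\theta\to0$.

**Step 3: an improved bound.** For fixed $\tau$, $\gamma\to0$ uniformly. By Step 2 and dominated convergence, the last integral in (5.2) tends to zero. Since $\epsilon$ is arbitrary, $N\int Z\,d\tau\to0$ on compact subintervals of $(0,\infty)$. By (2.2) and (5.1), along a further subsequence,
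$$N\|E\|^2\to0\quad\text{for almost every }\tau.\tag{5.3}$$

**Step 4: the local profile.** Choose any index $j=j(N)$, and use the fast variable $z=z_je^{X/N}$, $\operatorname{Re}X<0$. We have $|E(\zeta)|\le\|E\|(1-|\zeta|^2)^{-1/2}$. By (5.3), $H$ is locally bounded as a function of $X$, so a subsequence converges to a holomorphic function $H_\infty$.

On the unit circle, $|K|=q|2+K|$. Hence (5.3) gives $|H_\infty|=e^{\operatorname{Re}X}|2+H_\infty|$, that is,
$$H_\infty(X)=\frac{2ce^X}{1-ce^X},\qquad|c|=1.$$
Fix $\tau$ satisfying (5.3). Then $K(z_je^{X/N})\to H_\infty(X-\tau)$, and so $\Theta(z_je^{X/N})\to ce^X$, locally uniformly.

The solutions of $\Theta=q$ are exactly the points $rz_i$. By Hurwitz's theorem, the points $X=-\tau+iN(t_i-t_j)$ converge locally to the simple roots of $ce^X=e^{-\tau}$. Thus $N(t_{j+1}-t_j)\to2\pi$.

Since $j(N)$ was arbitrary, $\max_j|\xi_j|\to0$. Lemma 2.2, applied at some $\tau\le\tau_0$ satisfying (5.3), gives $N\sigma\to0$. ∎

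## 6 Justification of the optimality

### 6.1 The overall procedure

We may now assume that $N\sigma\le1/4$. For $d\ge1/N$ we have $|\varphi|\lesssim N^{-5/2}d^{-2}$. Integrating the bound on $H$ from Lemma 2.3 gives, for $d\le1/N$,
$$|g|\lesssim N^{-1/2}+N^{-1}\log\frac1{Nd},\qquad|\varphi|\lesssim N^{-1/2}(Nd)^{-1/4}.$$
The regular polygon satisfies the same bounds. Hence $e^{|\gamma|}\lesssim\hat\tau^{-C/N}$. Along the whole segment $[\varphi_*,\varphi]$, the quantities of Lemma 3.3 satisfy
$$\varepsilon\lesssim N^{-5/2}\log N,\qquad\eta\lesssim N^{-3/2}.\tag{6.1}$$
In particular, Section 3 applies to $w$ itself. Since $\varphi_1=0$,
$$\delta(w)=\int_0^{\ell_0}\nu S\,d\ell+\widetilde R(\varphi),\qquad \widetilde R(\varphi)=\sum_{k\ge2}\widetilde W_k|\varphi_k|^2+R(\varphi).$$
We measure macroscopic parts by $\Lambda(\chi)=N^5\sum_{1\le k\le N/2}k^{-3}|\chi_k|^2$.

**Proposition 6.1.** $\displaystyle\int_0^{\ell_0}\nu(S-S_*)\,d\ell\gtrsim N^{-5}(\sigma+\Lambda(\varphi))$.

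**Proposition 6.2.** $\widetilde R(\varphi)-\widetilde R(\varphi_*)\ge-CN^{-11/2}\log N\,(\sigma+\Lambda(\varphi))$.

*Proof of Theorem 1.1.* For large $N$, the two propositions give $\delta(w)-\delta_*\ge cN^{-5}\sigma$. Since $\lambda_3\ge\lambda_2$ and $P$ is a competitor, $\delta(w)\le\delta_*$. Therefore $\sigma=0$, so $f'=f_*'$ and $P$ is a regular $N$-gon. ∎

### 6.2 Estimation of the boundary layer error

*Proof of Proposition 6.1.* Put $\Sigma=\sigma+\Lambda(g)$ and $\mathcal Z=N^5\int_0^{\ell_0}\nu Z\,d\ell$. By Proposition 2.1(iv),
$$\|\Pi G\|\le\frac4N\log\frac1{1-q}\,\|L-1\|.$$
Also $\|\Pi g^r\|\lesssim N^{-1}\Lambda(g)^{1/2}$. With (2.1) and Lemma 2.2, we obtain
$$\|\gamma\|\le\|\Pi g^r\|+\|\Pi G\|+\frac2N\|\partial\gamma\|\lesssim N^{-1}\hat\tau^{-1}\Sigma^{1/2}.\tag{6.2}$$
Expand the exponential in Proposition 2.1(ii), and use Proposition 2.1(iii) for the linear term. This gives
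$$|S-S_*-Z|\lesssim q^2\hat\tau^{-2-C/N}\big(\|L-1\|\,\|\gamma\|+\|\gamma\|^2\big)\lesssim N^{-1}q^2\hat\tau^{-4-C/N}\,\Sigma.$$
The right side is integrable against $\tau^4d\tau$. Hence
$$N^5\int_0^{\ell_0}\nu(S-S_*)\,d\ell\ge\mathcal Z-CN^{-1}\Sigma.\tag{6.3}$$

It remains to bound $\mathcal Z$ from below. For $\tau\ge\tau_0/2$, (2.2) gives $\|E\|\lesssim Z^{1/2}+q\|\gamma\|$. Integrating the lower bound of Lemma 2.2 over $[\tau_0/2,\tau_0]$ yields
$$\sigma\lesssim\mathcal Z+N^{-2}\Sigma.$$
For $\tau\ge1$, the functions $K$ and $e^GK$ are power series in $\Theta$ without constant term, and the moduli of their coefficients sum to $O(q)$. Proposition 2.1(iv) therefore gives
$$\|\Pi H^r\|+\|\Pi(f'H)^r\|\lesssim Z^{1/2}+q\big(\|\gamma\|+\sigma^{1/2}\big).$$
Square this and integrate against $\tau^4d\tau$ over $[1,N\ell_0/2]$. On this interval, $\int\tau^4e^{-2k\tau/N}d\tau\gtrsim(N/k)^5$ for $1\le k\le N/2$. Thus
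$$\Lambda(g)+\Lambda(\varphi)\lesssim\mathcal Z+\sigma+N^{-2}\Sigma.$$
For large $N$ we conclude that $\Sigma+\Lambda(\varphi)\lesssim\mathcal Z$. Together with (6.3), this proves the proposition. ∎

### 6.3 Estimation of the remainder

*Proof of Proposition 6.2.* Let $\chi=\varphi-\varphi_*$. Since $\widetilde W_k\ge0$, Lemma 2.3 gives
$$\sum_k\widetilde W_k\big(|\varphi_k|^2-|\varphi_{*,k}|^2\big)\ge-2\sum_{N\mid k}\widetilde W_k\,\varphi_{*,k}|\chi_k|\ge-CN^{-6}\sigma.$$
Lemmas 2.3 and 3.4 give
$$|R'(\varphi_*)[\chi]|\lesssim N^{-11/2}\sigma\sum_{n\ge1}n^{-5/4+C/N}\lesssim N^{-11/2}\sigma.$$
Finally, $\chi_k=\varphi_k$ for $k\le N/2$. By Lemma 2.3,
$$|\chi|_3^2\lesssim N^{-3}(\sigma+\Lambda(\varphi)),\qquad|\chi|_5^2\lesssim N^{-5}(\sigma+\Lambda(\varphi)).$$
By Lemma 3.3 and (6.1), along the segment $[\varphi_*,\varphi]$ we have
$$|R''[\chi,\chi]|\lesssim N^{-11/2}\log N\,(\sigma+\Lambda(\varphi)).$$
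Taylor's formula completes the proof. ∎

## Appendix A. Technical results for the boundary layer

### A.1 Proof of Lemma 2.2

Let $\mathcal P(t)=\sum_{k\in\mathbb Z}r^{2|k|}e^{ikt}$, and write $|t|$ for the distance from $t$ to $2\pi\mathbb Z$. For $\ell\le1$,
$$\mathcal P(0)\asymp\ell^{-1},\qquad|\mathcal P^{(j)}(t)|\lesssim\frac{\ell}{(\ell+|t|)^{2+j}}\ \ (j\le2),\qquad \mathcal P''(t)\gtrsim\frac\ell{|t|^4}\ \text{ if }|t|\ge C\ell.$$
By Proposition 2.1(i), $\|E\|^2$ is the difference between $\frac12\sum_{i,j}\beta_i\beta_j\mathcal P(t_i-t_j)$ and its value for the regular polygon. Inserting $\beta_j=\frac2N(1+\xi_j')$ gives $\|E\|^2=X_0+X_1+X_2$, where
$$X_0=\frac2{N^2}\sum_{m=1}^{N-1}\sum_i\Big[\mathcal P(t_{i+m}-t_i)-\mathcal P\Big(\frac{2\pi m}N\Big)\Big],$$
$$X_1=\frac4{N^2}\sum_{i,j}\xi_i'\,\mathcal P(t_i-t_j),\qquad X_2=\frac2{N^2}\sum_{i,j}\xi_i'\xi_j'\,\mathcal P(t_i-t_j).$$
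Write $\sigma=\sigma_1+\sigma_2$ for the contributions of $\xi$ and $\xi'$. Let $\hat m=\min(m,N-m)$ and $\Delta_{i,m}=t_{i+m}-t_i-2\pi m/N$. Then
$$\sum_i\Delta_{i,m}=0,\qquad|\Delta_{i,m}|\le\frac{\pi\hat m}N,\qquad\sum_i\Delta_{i,m}^2\lesssim\frac{\hat m^2\sigma_1}N.$$

Taylor's formula gives $X_0\lesssim\sigma_1\sum_m\tau m^2(\tau+m)^{-4}\lesssim\hat\tau\sigma_1$. For small $\tau$, the function $\mathcal P$ is convex on all the intervals involved, and the term $m=1$ gives $X_0\gtrsim\tau\sigma_1$.

In the matrix $\mathcal P(t_i-t_j)$, the diagonal entries are comparable to $N/\tau$ and the off-diagonal row sums are $O(N\hat\tau)$. Thus $X_2\lesssim\sigma_2/\hat\tau$, and $X_2\gtrsim\sigma_2/\tau$ for small $\tau$.

Since $\sum\xi_i'=0$, we may subtract the regular row sum in $X_1$. The bound on $\mathcal P'$ then gives $|X_1|\lesssim\tau(\sigma_1\sigma_2)^{1/2}$, which is absorbed by $X_0+X_2$ for small $\tau$. This proves the lower bound.

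Let $H^\circ$ be the function $H^r$ with all $\beta_j$ replaced by $2/N$, and let $E^\circ=H^\circ-K$. Then $\|E^\circ\|^2=X_0$ and $\|E-E^\circ\|^2=X_2$, which gives the upper bound on $E$. Moreover,
$$\frac{\partial B}B=N(1+\operatorname{Re}H^\circ),\qquad\frac{|1+qB|^2}{1-q^2}=1+\operatorname{Re}K=\frac{1-q^2}{|1-q\Theta|^2}.$$
Hence $L-1=\operatorname{Re}E^\circ/(1+\operatorname{Re}K)$. Since $(1+|K|)/(1+\operatorname{Re}K)\lesssim1/\hat\tau$, the remaining bounds follow. ∎

### A.2 Proof of Lemma 2.3

Let $\theta_j=t_j-2\pi j/N$. By (1.1), $\sum\theta_j=0$, so $|\theta_j|\lesssim\sqrt\sigma$. Join the regular parameters to those of $P$ by the path
$$t_j(s)=\frac{2\pi j}N+s\theta_j,\qquad\beta_j(s)=\frac2N(1+s\xi_j'),\qquad0\le s\le1.$$
Dots denote derivatives in $s$. The nodes remain $\pi/N$-separated and $|\beta_j|\le3/N$, which gives $|H|\lesssim(Nd)^{-1}+\log N$ along the path. Also $\sum|\dot\beta_j|\le2\sqrt\sigma$, and
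$$\dot g=-\sum_j\dot\beta_j\log(1-\bar z_jz)-i\sum_j\beta_j\theta_j\frac{\bar z_jz}{1-\bar z_jz}.$$
For $d\ge1/N$ this is $O(\sqrt\sigma\log N)=O(1)$. Integrating the bound on $H$ then gives $|f'|\lesssim d^{-C/N}$ along the path.

For $d\le1/N$, bound the first sum in $\dot g$ by Minkowski's inequality, and the second by the row sums of $\mathcal P$. We find $\|\dot g^r\|^2\lesssim\sigma/(Nd)$. Hence $\|\chi^r\|^2\lesssim d^{-C/N}\sigma/(Nd)$, and
$$\sum_{k>N/2}k^{-3}|\chi_k|^2\lesssim\int_{1-1/N}^1d^2\|\chi^r\|^2dr\lesssim N^{-3}\sigma.$$

Now let $N\mid k$. At $s=0$, the coefficients of $\dot g$ at multiples of $N$ vanish, because $\sum\dot\beta_j=\sum\theta_j=0$. Since $f_*'$ is a function of $z^N$, we get $\dot\varphi_k=0$ at $s=0$. On the circle $d=1/k$,
$$\langle|\ddot g|\rangle\lesssim\log k\sum_j|\dot\beta_j\theta_j|+k\sum_j\beta_j\theta_j^2\lesssim k\sigma.$$
Since $\ddot\varphi=f'(\ddot g+\dot g^2)$, Cauchy's formula gives $|\ddot\varphi_k|\lesssim k^{1+C/N}\sigma$. Taylor's formula in $s$ concludes the proof. ∎

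## Appendix B. Technical results for the macroscopic problem

### B.1 Proof of Lemma 3.1

Let $T_vu=\mathcal G(vu)$. Comparison with a radial majorant, together with $\rho\log(1/\max(r,\rho))\le1-r$, shows that $T_v$ has norm at most $[v]$ on $\mathfrak X$. The trace inequality
$$\int|u(re^{i\theta})|^2d\theta\le\log(1/r)\int|\nabla u|^2$$
gives the same bound on $H^1_0$, where $T_v$ is symmetric. It also shows that $T_w$ maps $\mathfrak X$ into $H_0^1$.

On both spaces, $T_1$ is compact, with simple eigenvalue $a^{-2}$, double eigenvalue $b^{-2}$, and remaining spectrum in $[0,j_{2,1}^{-2}]$. The Riesz projections of $T_w$ near $a^{-2}$ and $b^{-2}$ therefore have the same ranges in both spaces. Assertion (i) follows from perturbation theory.

Up to a constant, $\delta(w)=\operatorname{tr}\mathfrak h(T_w)$. Here $\mathfrak h=-\log$ near $a^{-2}$, $\mathfrak h=\frac12\log$ near $b^{-2}$, and $\mathfrak h=0$ near the rest of the spectrum. This gives analyticity and the formula for $\delta'$. For the disc, Rellich's identity shows that $U_1^2$ and $\frac12(U_2^2+U_3^2)$ both equal $d^2/\pi+O(d^3)$. Thus (ii) follows from (i).

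The second derivative is
$$\delta''(w)[v,\tilde v]=\sum_{i\le3}\big(T_vU_i,\ \mathfrak m(\lambda_i^{-1},T_w)\,T_{\tilde v}U_i\big)_{H_0^1}.$$
Here $\mathfrak m(x,y)$ is the divided difference of $\mathfrak h'$, doubled when $y$ is near the rest of the spectrum. It is holomorphic near the spectrum. Hardy's inequality gives $\|T_vU\|_{H_0^1}\lesssim\|U\|_{\mathfrak X}\|v\|_-$. Together with (i), this proves (iii). ∎

### B.2 Proof of Proposition 3.2

Take $f=z+tz^{k+1}$, with $k\ge2$ and $t$ small and real. The deficit is then $(k+1)^2W_kt^2+O(t^3)$. The boundary of $f(D)$ has the form $\log r=\omega(\theta)=t\cos k\theta+O(t^2)$. We follow Rayleigh's classical boundary perturbation method.

Let $x=j_{m,1}$, with $m\in\{0,1\}$, and $y_n(x)=xJ_n'(x)/J_n(x)$. For $|n|\neq m$,
$$J_m(xe^s)=xJ_m'(x)\,s+O(s^3),\qquad J_n(xe^s)=J_n(x)\big(1+y_n(x)s+O(s^2)\big).$$
Write $\lambda=x^2e^{2s}$ and expand the eigenfunction in Bessel modes. Up to $O(t^3)$, the boundary condition reads
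$$(s+\omega)\,\mathrm e_m(\theta)+\sum_{|n|\ne m}c_n\big(1+y_n(x)(s+\omega)\big)e^{in\theta}=0,$$
where $\mathrm e_0=1$, and $\mathrm e_1$ is $\cos\theta$ or $\sin\theta$. The terms of order $t$ determine the $c_n$, and those of order $t^2$ give
$$\log\lambda_1=\log a^2-2\langle\omega\rangle+t^2y_k(a)+O(t^3),$$
$$\tfrac12\log(\lambda_2\lambda_3)=\log b^2-2\langle\omega\rangle+\tfrac{t^2}2\big(y_{k+1}(b)+y_{k-1}(b)\big)+O(t^3).$$
For $k=2$ the term $y_1(b)$ is absent, and the first-order shifts $\mp t$ of the two logarithms cancel.

The Bessel recurrences give $y_2(a)=a^2/2-2$ and $y_3(b)=b^2/4-3$. Hence
$$9W_2=\frac{a^2}2-\frac{b^2}8-\frac12>0.55.$$
For $k\ge3$, put
$$p_n(x)=n-y_n(x)=\frac{xJ_{n+1}(x)}{J_n(x)}=2x^2\sum_i\frac1{j_{n,i}^2-x^2}.$$
Then
$$(k+1)^2W_k=\tfrac12\big(p_{k+1}(b)+p_{k-1}(b)\big)-p_k(a).$$
Since $b<j_{2,1}$, the series gives $0<p_k(a)\le(a^2/b^2)p_{k-1}(b)$ and $p_{k+1}(b)>0$. As $b^2>2a^2$, we obtain $W_k>0$. Iterating $p_n=x^2/(2n+2-p_{n+1})$ gives
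$$W_k=\alpha_3k^{-3}+\alpha_4k^{-4}+\alpha_5k^{-5}+O(k^{-6}),\qquad \alpha_3=\tfrac12(b^2-a^2).$$

Choose $\nu_0=\ell^4(c_0+c_1\ell+c_2\ell^2)$ so that $k^2\int_0^\infty\nu_0e^{-2k\ell}d\ell$ equals the sum of these three terms. Then $c_0>0$. Let $\nu=\nu_0-\mathsf M\ell^7$ up to its first positive zero $\ell_0$, and $\nu=0$ beyond it. For large $\mathsf M$, the number $\ell_0$ is small, $\nu$ has the stated size, and $\widetilde W_k=O(k^{-6})$.

On a fixed interval $[0,c]$ we have $\nu_0-\nu\gtrsim\min(\mathsf M\ell^7,\ell^4)$. Therefore
$$\widetilde W_k\ge c\min(\mathsf Mk^{-6},k^{-3})-Ck^{-6},$$
with constants independent of $\mathsf M$. This is nonnegative for $k\ge k_0$ once $\mathsf M$ and $k_0$ are large. For $2\le k<k_0$, we have $\widetilde W_k\to W_k>0$ as $\mathsf M\to\infty$. Fixing $\mathsf M$ large completes the proof. ∎
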